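\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{step}[thm]{}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Picard number of Fano toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

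\begin{document}
\maketitle
\renewcommand{\theequation}{\thethm}
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}
\noindent The Picard number $\rho_X$ of a smooth, complex Fano variety $X$ is bounded in terms of $n=\dim X$ \cite{KMM}. Its maximum is $9$ for surfaces, $10$ for $3$-folds and $18$ for $4$-folds. In general one expects that
$$\rho_X\leq \frac{9n}{2},$$
which is the value for a product of del Pezzo surfaces of degree one; see \cite[p.~122]{debarre} and \cite{vertices}. This conjecture is open for every $n\geq 5$.

The case of $4$-folds is due to Casagrande \cite{fibrations,products,towards}. Her proof rests on an explicit description of flips and fixed divisors, which is not available in higher dimension. In arbitrary dimension, the bound $\rho_X\leq 2n$ is known for toric varieties \cite{vertices,HN} and for spherical varieties \cite{pasquier,GH}, where $X$ is encoded by a polytope. The recent proof of the generalized Mukai conjecture \cite{mukai} gives $\rho_X\leq n$ when $X$ contains no rational curve of anticanonical degree one, but gives no bound otherwise.

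Here we prove the conjecture, in every dimension, for one of the main sources of Fano varieties (see for instance \cite{CKP}). A \emph{Fano toric complete intersection} is a smooth variety $X$ of dimension $n$ which is the zero scheme of a section of $L_1\oplus\cdots\oplus L_k$ on a smooth projective toric variety $Z$ of dimension $n+k$, where the $L_j$ are nef line bundles and $-K_Z-L_1-\cdots-L_k$ is ample.
\begin{thm}\label{main}
Let $X$ be a Fano toric complete intersection of dimension $n$. Then $\rho_X\leq 9n/2$.
\end{thm}
Such a variety may have small contractions and a finite automorphism group. Since the $L_j$ are only nef, most of its divisor classes need not come from $Z$: a product of cubic surfaces has $\rho_X=7n/2$ and $\rho_Z=n/2$. For the classes that do come from $Z$ we obtain a sharp bound, with no assumption on the equations of $X$ or on its codimension.
\begin{thm}\label{ambient}
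Let $X$ be a smooth Fano variety of dimension $n$, contained in a smooth projective toric variety $Z$. Suppose that $-K_X$ is the restriction of an ample line bundle on $Z$. Then the image of $\Pic(Z)\to\Pic(X)$ has rank at most $2n$.
\end{thm}
For $X=Z$ this is the bound of \cite{vertices}, attained by products of del Pezzo surfaces of degree six. Th.~\ref{ambient} gives $\rho_X\leq 2n$ for the smooth Fano varieties whose Cox ring embeds them in a smooth toric variety; Pearson \cite{pearson} has proved Mukai's conjecture for this class.

Both results follow from a property of arbitrary Fano varieties. We say that a $\Q$-divisor is \emph{ample at} $x$ if it is numerically equivalent to the sum of an ample $\Q$-divisor and an effective $\Q$-divisor whose support does not contain $x$.
\begin{thm}\label{point}
Every smooth Fano variety $X$ of dimension $n$ has a point $x$ with the following property. Suppose that
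$$-K_X\equiv M+a_1D_1+\cdots+a_rD_r,$$
where $M$ is an integral divisor which is ample at $x$, the $D_i$ are prime divisors not containing $x$, and $a_i\geq 0$. Then $a_1+\cdots+a_r\leq n$.
\end{thm}
This is an inequality of Kobayashi--Ochiai type \cite{KO}. Related inequalities are known for decompositions of $-K_X$ into nef divisors, see the introduction of \cite{pearson} and its references. In Th.~\ref{point} the $D_i$ may be fixed, and this is what allows us to apply it to a system of generators of the Picard group.

We do not prove the conjecture in general. In Th.~\ref{main} the divisor $-K_X$ is very ample, so the conjectural extremal varieties are excluded. We only know that the best constant for toric complete intersections lies between $7/2$ and $9/2$.

\medskip

We now outline the proofs. The argument of \cite{vertices} selects a torus fixed point by means of the sum of the vertices of the Fano polytope, and counts the invariant divisors that miss it. Th.~\ref{point} replaces this selection when there is no torus. We find $x$ by minimizing a linear function on a finite union of polyhedra in the space of curve classes. At the minimum $\gamma$, the divisors missing $x$ have degree at least one, while $x$ is cut out by divisors of degree at most one. The latter produce a log canonical centre at $x$, and Nadel vanishing gives the inequality. This is done in \S\ref{special}.

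In \S\ref{subvarieties} we deduce Th.~\ref{ambient}, using a lemma on adjacent facets that goes back to \cite{debarre,nill}. To prove Th.~\ref{main} we impose the equations one at a time, and control the new divisor classes by Casagrande's theorem on the Lefschetz defect \cite{codim}. The tools are collected in \S\ref{lefschetz}, and the proof is given in \S\ref{complete}.

\subsection{Notation and terminology}
We work over $\C$. Varieties are irreducible, and Fano varieties are smooth and have positive dimension.

Let $X$ be a projective variety. We denote by $\Nu(X)$ and $\N(X)$ the real vector spaces of Cartier divisors and of one-cycles, modulo numerical equivalence. For a closed subset $D\subset X$, we let $\N(D,X)\subseteq\N(X)$ be the span of the classes of the curves in $D$. A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety.

If $X$ is Fano, then $\Pic(X)$ is a lattice in $\Nu(X)=H^2(X,\R)$. If moreover $h\colon X\to B$ is a contraction, then $h^*\Nu(B)$ consists of the classes of degree zero on every curve contracted by $h$.

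We abbreviate log canonical and Kawamata log terminal to lc and klt. An \emph{lc centre} of a pair is the centre of a divisor with log discrepancy zero. We recall that on a smooth projective toric variety nef line bundles are globally generated, and ample line bundles are very ample.

\section{Special points of Fano varieties}\label{special}
\noindent In this section $X$ is a Fano variety of dimension $n$, and we prove Th.~\ref{point}. In \S\ref{seccone} we attach a cone of divisors to each point of $X$. In \S\ref{seccentres} we relate the facets of this cone to lc centres, and in \S\ref{secchoice} we choose the point.

\subsection{The cone of divisors missing a point}\label{seccone}
The Cox ring of $X$ is finitely generated \cite[Cor.~1.3.2]{BCHM}. By factoring a set of homogeneous generators, we obtain prime divisors $G_1,\dotsc,G_N$ whose defining sections generate it. We fix these divisors for the whole section.
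\begin{definition}
For $x\in X$, we let $\sigma_x\subset\Nu(X)$ be the convex cone generated by the classes of the $G_i$ that do not contain $x$.
\end{definition}
\begin{lemma}\label{cone}
Let $x\in X$.
\begin{enumerate}[$(a)$]
\item A non-zero effective integral divisor not containing $x$ is linearly equivalent to a non-empty sum of divisors $G_i$ not containing $x$, possibly with repetitions.
\item The cone $\sigma_x$ is rational polyhedral and has dimension $\rho_X$. A $\Q$-divisor is ample at $x$ if and only if its class lies in the interior of $\sigma_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
A section which does not vanish at $x$ is a linear combination of monomials in the generators, all of the same class, and one of these monomials does not vanish at $x$. This gives $(a)$.

By $(a)$, the cone $\sigma_x$ contains the ample cone, and the class of every effective $\Q$-divisor missing $x$. Thus a divisor which is ample at $x$ has class in the interior. Conversely, let $M$ be a $\Q$-divisor with class in the interior, and let $H$ be ample. For small rational $\varepsilon>0$, the class of $M-\varepsilon H$ is a non-negative rational combination of the generators of $\sigma_x$.
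\end{proof}

\subsection{Log canonical centres}\label{seccentres}
\begin{lemma}\label{centre}
Let $D_1,\dotsc,D_s\subset X$ be prime divisors, and $x$ an isolated point of $D_1\cap\cdots\cap D_s$. Then there is an effective $\Q$-divisor $\Delta=\sum t_iD_i$ such that $(X,\Delta)$ is lc near $x$, the point $x$ is an lc centre, and $\sum t_i\leq n$.
\end{lemma}
\begin{proof}
Take a log resolution of $(X,\sum D_i)$. The pair $(X,\sum t_iD_i)$ is lc near $x$ if and only if
$$\sum_i t_i\ord_F(D_i)\leq a(F)$$
for finitely many prime divisors $F$ on the resolution, all with centre containing $x$. Here $a(F)$ is the log discrepancy of $F$ over $X$. Together with $t_i\geq 0$, these inequalities define a compact rational polytope. Let $\Delta$ correspond to a vertex where $\sum t_i$ is maximal.

No coefficient can be increased. Hence for every $i$ one of the inequalities above is an equality and has $\ord_F(D_i)>0$. This gives an lc centre $W_i$ with $x\in W_i\subseteq D_i$. Where the pair is lc, every irreducible component of an intersection of lc centres is an lc centre \cite[Prop.~1.5]{kawamata}. Therefore $x$ is an lc centre. Finally $\sum t_i\leq\operatorname{mult}_x\Delta\leq n$, because the pair is lc at $x$.
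\end{proof}
The next lemma is a standard application of Nadel vanishing.
\begin{lemma}\label{nadel}
Let $\Delta$ be an effective $\Q$-divisor such that $(X,\Delta)$ is lc near $x$ and $x$ is an lc centre. Let $P$ be an integral divisor such that $P-K_X-\Delta$ is ample at $x$. Then $[P]\in\sigma_x$.
\end{lemma}
\begin{proof}
Write $P-K_X-\Delta\equiv H+E$, with $H$ ample, $E$ effective and $x\notin\Supp E$. Let $\Theta$ be a general member through $x$ of a very ample linear system. For rational $0<\eta\ll\varepsilon\ll1$ set
$$\Delta':=(1-\eta)\Delta+\varepsilon\Theta+E.$$
Then $P-K_X-\Delta'\equiv H+\eta\Delta-\varepsilon\Theta$ is ample. The pair $(X,(1-\eta)\Delta)$ is klt near $x$, so by Bertini's theorem $(X,\Delta')$ is klt in a punctured neighbourhood of $x$. A divisor $F$ with centre $x$ and log discrepancy zero for $\Delta$ has log discrepancy $\eta\ord_F\Delta-\varepsilon\ord_F\Theta<0$ for $\Delta'$. Hence the subscheme defined by the multiplier ideal $\mathcal{J}(\Delta')$ has a connected component supported at $x$.

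By Nadel's theorem \cite[Th.~9.4.8]{lazarsfeld} we have $H^1(X,\ol_X(P)\otimes\mathcal{J}(\Delta'))=0$. So every section of $\ol_X(P)$ on that subscheme extends to $X$, and $\ol_X(P)$ has a section which does not vanish at $x$. We conclude by Lemma \ref{cone}.
\end{proof}
We will need the following consequence, in which $K_X+\Delta+M$ is not required to be integral.
\begin{proposition}\label{adjoint}
Let $\Delta$ and $x$ be as in Lemma \ref{nadel}, and let $M$ be an integral divisor which is ample at $x$. Then $[K_X+\Delta+M]\in\sigma_x$.
\end{proposition}
\begin{proof}
Let $\tau$ be a facet of $\sigma_x$. Let $\beta\in\N(X)$ be the class which vanishes on $\tau$, is non-negative on $\sigma_x$, and satisfies $\Pic(X)\cdot\beta=\Z$. We show that
$$(K_X+\Delta)\cdot\beta\geq -1.$$
Suppose not. Choose integral divisors $P_0$ and $P_1$ such that $P_0\cdot\beta=-1$ and $[P_1]$ lies in the relative interior of $\tau$, and set $P:=P_0+qP_1$ for an integer $q\gg0$. Then $P-K_X-\Delta$ is positive on $\beta$. It is also positive on the inner normals of the other facets, because $P_1$ is. So $P-K_X-\Delta$ is ample at $x$, and Lemma \ref{nadel} gives $[P]\in\sigma_x$. This contradicts $P\cdot\beta=-1$.

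Since $M$ is integral and $[M]$ lies in the interior of $\sigma_x$, we have $M\cdot\beta\geq 1$. Thus $(K_X+\Delta+M)\cdot\beta\geq0$ for every facet.
\end{proof}

\subsection{Choice of the point}\label{secchoice}
\begin{proposition}\label{minimum}
There exist $x\in X$ and $\gamma\in\N(X)$ such that:
\begin{enumerate}[$(a)$]
\item $G_i\cdot\gamma\geq1$ whenever $x\notin G_i$;
\item $x$ is an isolated point of the intersection of some of the divisors $G_i$ with $G_i\cdot\gamma\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be an ample divisor. For $y\in X$ consider the polyhedron
$$\Omega_y:=\{\gamma\in\N(X)\,|\,G_i\cdot\gamma\geq1\text{ for every $i$ such that }y\notin G_i\}.$$
It contains the class $H^{n-1}$, and $H$ is non-negative on it because $[H]\in\sigma_y$. Only finitely many polyhedra occur as $y$ varies. Hence $H$ attains its minimum on $\bigcup_y\Omega_y$, at some class $\gamma$. The set
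$$\Lambda:=\{y\in X\,|\,\gamma\in\Omega_y\}=\bigcap_{G_i\cdot\gamma<1}G_i$$
is closed and non-empty (it is $X$ if there is no such $i$). Let us call $G_i$ \emph{tight} if $G_i\cdot\gamma=1$.

We claim that every irreducible curve $C\subseteq\Lambda$ meets a tight divisor which does not contain it. Suppose not, and let $y\in C$ be a point lying only on those $G_i$ that contain $C$. If $y\notin G_i$, then either $G_i\cdot\gamma>1$, or $G_i$ is tight and disjoint from $C$. Therefore $\gamma-\varepsilon[C]\in\Omega_y$ for small $\varepsilon>0$. Since $H\cdot C>0$, this contradicts the minimality of $\gamma$.

Now choose a maximal set of tight divisors whose common intersection $W$ with $\Lambda$ is non-empty. If $W$ contained a curve, the claim would allow us to add one more tight divisor. So $W$ is finite, and every $x\in W$ satisfies $(a)$ and $(b)$.
\end{proof}
\begin{proof}[Proof of Th.~\ref{point}]
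Let $x$ and $\gamma$ be as in Prop.~\ref{minimum}. By $(a)$ and Lemma \ref{cone}, the class $\gamma$ is non-negative on $\sigma_x$, and $D\cdot\gamma\geq1$ for every prime divisor $D$ not containing $x$. By $(b)$ and Lemma \ref{centre}, there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is lc near $x$, the point $x$ is an lc centre, and $\Delta\cdot\gamma\leq n$.

Given a decomposition of $-K_X$ as in the statement, Prop.~\ref{adjoint} yields
$$0\leq(K_X+\Delta+M)\cdot\gamma=\Delta\cdot\gamma-\sum_i a_iD_i\cdot\gamma\leq n-\sum_i a_i.$$
\end{proof}
\begin{example}
The bound is attained by $\pr^n$. The point $x$ cannot be taken to be general. Indeed let $n\geq 2$ and $X=\pr_{\pr^{n-1}}(\ol\oplus\ol(n-1))$, with negative section $E$, and let $H$ be the pull-back of a hyperplane. Then
$$-K_X\sim(E+H)+E+(2n-2)H,$$
and $E+H$ is ample at every point outside $E$. So $x$ must lie on $E$.
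\end{example}

\section{Fano subvarieties of toric varieties}\label{subvarieties}
\noindent In this section we prove Th.~\ref{ambient}. We take the divisor $M$ of Th.~\ref{point} to contain the poles of a system of local coordinates at $x$.
\begin{lemma}\label{coordinates}
Let $X$ be a smooth projective variety, $M$ an effective divisor, and $x$ a point of $X^{\circ}:=X\smallsetminus\Supp M$. Suppose that there is a morphism $\psi\colon X^{\circ}\to\C^n$ such that $x$ is isolated in its fiber. Then $M$ is ample at $x$.
\end{lemma}
\begin{proof}
Let $R$ be the integral closure of $\psi^*\ol(\C^n)$ in $\ol(X^{\circ})$. By Zariski's Main Theorem \cite[Tag 03GW]{stacks}, the morphism $\nu\colon X^{\circ}\to\Spec R$ is an isomorphism over a neighbourhood of $\nu(x)$. Let $H$ be a reduced ample divisor not containing $x$. Then $\nu(x)$ is not in the closure of $\nu(H\cap X^{\circ})$, so there is $f\in R$ which vanishes on $H\cap X^{\circ}$ and not at $x$. For $q\gg0$ the divisor $\operatorname{div}(f)+qM-H$ is effective and does not contain $x$.
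\end{proof}
Let $Z$ be a smooth projective toric variety of dimension $m$, and $A$ an ample line bundle on it. Let $U\cong\C^m$ be an invariant affine chart, with coordinates $y_1,\dotsc,y_m$. The irreducible components $T_i$, $i\in I$, of $Z\smallsetminus U$ form a basis of $\Pic(Z)$. Since $A$ is ample, we have
$$A\sim\sum_{i\in I}c_iT_i\quad\text{with }c_i\in\Z_{\geq1}.$$
For $A=-K_Z$ the following is well known, see \cite{debarre} and \cite[Lemma 5.5]{nill}.
\begin{lemma}\label{poles}
For every $j\in\{1,\dotsc,m\}$ there is at most one $i\in I$ such that $c_i=1$ and $y_j$ has a pole along $T_i$.
\end{lemma}
\begin{proof}
Let $e_1,\dotsc,e_m$ be the primitive generators of the cone of $U$, so that $y_j$ is the character $e_j^*$. Let $v_i$ be the primitive generator corresponding to $T_i$. The polytope of $A$ is
$$\Pi=\{u\,|\,\langle u,e_l\rangle\geq0\text{ for all }l,\ \langle u,v_i\rangle\geq-c_i\text{ for all }i\}.$$
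It is a simple lattice polytope, and these inequalities define its distinct facets. One of its edges leaves the vertex $0$ in the direction $e_j^*$, hence $e_j^*\in\Pi$.

If $c_i=1$ and $\langle e_j^*,v_i\rangle<0$, then $e_j^*$ lies on the facet of $v_i$. It also lies on the $m-1$ facets of the $e_l$ with $l\neq j$. A point of $\Pi$ lies on at most $m$ facets, so $i$ is unique.
\end{proof}
\begin{proof}[Proof of Th.~\ref{ambient}]
Write $-K_X=A_{|X}$ with $A$ ample. Let $x\in X$ be the point given by Th.~\ref{point}, and choose the chart $U$ so that $x\in U$. Then $D_i:=T_{i|X}$ is an effective divisor, possibly zero, which does not contain $x$.

Choose $J\subseteq\{1,\dotsc,m\}$ such that the $dy_j$, $j\in J$, form a basis of the cotangent space of $X$ at $x$. Set
\begin{align*}
I_1&:=\{i\in I\,|\,c_i=1\text{ and $y_j$ has a pole along $T_i$ for some }j\in J\},\\
I_2&:=\{i\in I\,|\,c_i\geq2\},
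\end{align*}
and let $M:=\sum_{i\in I_1\cup I_2}D_i$. We have $|I_1|\leq |J|=n$ by Lemma \ref{poles}. The functions $y_j$, $j\in J$, are regular on $X\smallsetminus\Supp M$, and they define a morphism to $\C^n$ which is \'etale at $x$. So $M$ is ample at $x$ by Lemma \ref{coordinates}. Moreover
$$-K_X\sim M+\sum_{i\in I_2}(c_i-1)D_i+\sum_{i\notin I_1\cup I_2}D_i.$$
By Th.~\ref{point}, there are at most $n$ indices $i\notin I_1$ with $D_i\neq0$. Therefore at most $2n$ of the $D_i$ are non-zero, and they generate the image of $\Pic(Z)$.
\end{proof}

\section{Preliminary results on restrictions to divisors}\label{lefschetz}
\noindent In \S\ref{secdefect} we recall what is known about the kernel of the restriction of $\Nu$ from a Fano variety to a prime divisor. In \S\ref{secfree} we describe the cokernel, for a general member of a base point free linear system.

\subsection{The Lefschetz defect}\label{secdefect}
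For a Fano variety $Y$, the \emph{Lefschetz defect} $\delta_Y$ is the maximum of $\codim\N(D,Y)$ over all prime divisors $D\subset Y$. Equivalently, it is the largest dimension of the kernel of a restriction $\Nu(Y)\to\Nu(D)$.
\begin{thm}[\cite{codim}, Th.~1.1]\label{defect}
If $\delta_Y\geq4$, then $Y\cong S\times Y'$, where $S$ is a del Pezzo surface and $Y'$ is a Fano variety or a point.
\end{thm}
\begin{lemma}\label{pencil}
Let $Y$ be a Fano variety with $\delta_Y\leq3$, and $h\colon Y\to B$ a contraction onto a surface with $\rho_B\geq4$. Then $B$ has a contraction onto $\pr^1$.
\end{lemma}
\begin{proof}
A prime divisor $D$ contracted to a point would have $\N(D,Y)\subseteq\ker h_*$, which has codimension $\rho_B>\delta_Y$. So $h$ is equidimensional. If $\dim Y=2$, then $h$ is an isomorphism. If $\dim Y\geq 3$, we use that the target of an equidimensional $K$-negative contraction from a smooth variety onto a surface is smooth \cite[\S 2.4]{fibrations}. In both cases $B$ is a smooth rational surface different from $\pr^2$.
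\end{proof}

\subsection{General members of base point free systems}\label{secfree}
The next lemma is a Lefschetz theorem for linear systems which need not be big; compare \cite{RS} for the big case.
\begin{lemma}\label{newclasses}
Let $V$ be a Fano variety, and $\ph\colon V\to\pr^N$ a morphism with $d:=\dim\ph(V)\geq2$. Let $W$ be the preimage of a general hyperplane, and assume that $W$ is Fano. Then there is an effective divisor $E$ on $W$, possibly zero, such that:
\begin{enumerate}[$(a)$]
\item $\ph(\Supp E)$ is finite, and $[E]$ lies in the image of $\Nu(V)$;
\item $\Nu(W)$ is spanned by the image of $\Nu(V)$, by the classes of the components of $E$ and, only when $d=3$, by classes of degree zero on every curve contracted by $\ph_{|W}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\colon V\to P$ be the contraction in the Stein factorization of $\ph$. Set $Q:=f(W)$, and let $g\colon W\to Q$ be the induced contraction.

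We first construct $E$ satisfying $(a)$, in such a way that its components span the classes of all the prime divisors that $g$ contracts to points. If $d=2$, then $Q$ is a curve, and we take a non-empty sum of fibers of $g$ which includes all the singular ones. Its class is a multiple of that of $\ph^*\ol(1)_{|W}$.

If $d\geq3$, the points of $V$ where the fiber of $f$ has codimension at most $2$ form a proper closed subset $\Sigma$. Let $E$ be the restriction to $W$ of the sum of the divisorial components of $\Sigma$. These components have images of dimension at most one, so $(a)$ holds. A prime divisor of $W$ contracted to a point lies in $\Sigma$. By generality $W$ contains no component of $\Sigma$, so this divisor is a component of $E$.

\medskip

To prove $(b)$ we use the decomposition theorem \cite{BBD}:
$$Rf_*\Q_V\cong\bigoplus_{\alpha}IC_{P_\alpha}(\mathcal{L}_\alpha)[-a_\alpha].$$
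Here $P_\alpha\subseteq P$ is a subvariety, and each intersection complex is normalized so that it is generically the local system $\mathcal{L}_\alpha$ in degree zero. In particular $a_\alpha\geq0$. Since $f_*\Q_V=\Q_P$, the only summand with $a_\alpha=0$ is $IC_P$. By Kawamata--Viehweg vanishing $R^1f_*\ol_V=0$, hence $R^1f_*\Q_V=0$ by the exponential sequence, and no summand has $a_\alpha=1$.

As the hyperplane is general, each complex restricts on $Q$ to the intersection complex of $Q_\alpha:=P_\alpha\cap Q$ with the same coefficients. So the restriction $H^2(V,\Q)\to H^2(W,\Q)$ is the direct sum of the maps
$$IH^2(P)\to IH^2(Q)\qquad\text{and}\qquad IH^0(P_\alpha,\mathcal{L}_\alpha)\to IH^0(Q_\alpha,\mathcal{L}_\alpha)\quad\text{for }a_\alpha=2.$$
By the weak Lefschetz theorem for intersection cohomology (see \cite{dCM}), the restriction from $P_\alpha$ to $Q_\alpha$ is an isomorphism in degrees smaller than $\dim P_\alpha-1$. Hence only two kinds of summands of $H^2(W,\Q)$ can fail to come from $V$.

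The first kind is $IH^0(Q_\alpha,\mathcal{L}_\alpha)$ with $Q_\alpha$ finite. Its elements vanish on $W\smallsetminus g^{-1}(Q_\alpha)$. They are therefore combinations of classes of prime divisors in $g^{-1}(Q_\alpha)$, and lie in the span of the components of $E$.

The second kind is $IH^2(Q)$ for $d\leq3$. Then $Q$ is a smooth curve, or a normal surface with rational singularities \cite[Cor.~4.5]{fujino}. In both cases it is a rational homology manifold, so that $IC_Q=\Q_Q$. Up to a scalar, the only morphism $\Q_Q\to Rg_*\Q_W$ is the natural one, so this summand is $g^*H^2(Q,\Q)$. Its elements have degree zero on the curves contracted by $g$, and for $d=2$ they are multiples of the class of $\ph^*\ol(1)_{|W}$.
\end{proof}

\section{Toric complete intersections}\label{complete}
\noindent In this section we prove Th.~\ref{main}. We first reduce to the case of at most $n$ equations, and then count the classes that each equation can add.
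\begin{proof}[Proof of Th.~\ref{main}]
Let $Z$ and $L_1,\dotsc,L_k$ define $X$, and set $A:=-K_Z-L_1-\cdots-L_k$. Note that $Z$ is Fano. The zero schemes of the transversal sections of $L_1\oplus\cdots\oplus L_k$ form a smooth proper family over a connected base. They all have the same second Betti number, so we are free to change the section.

Among the Fano toric complete intersections with the same dimension and Picard number as $X$, we choose one with $k$ minimal, defined by a general section.

\begin{step}\label{codimension}
We have $k\leq n$.
\end{step}
No $L_j$ is trivial, because $X$ is non-empty. Moreover no $L_j$ is linearly equivalent to an invariant prime divisor $T$. Otherwise we could take $T$ as the $j$-th hypersurface, and get a Fano toric complete intersection in $T$ with $k-1$ equations.

Let $z\in Z$ be the point given by Th.~\ref{point} for $Z$. Since $L_j$ is globally generated, it is linearly equivalent to an effective invariant divisor not containing $z$. By the above, the coefficients of this divisor add up to at least $2$. Applying Th.~\ref{point} to $-K_Z=A+L_1+\cdots+L_k$, we get $2k\leq n+k$.

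\begin{step}\label{subsystems}
Let $J\subseteq\{1,\dotsc,k\}$ be non-empty, and let $\psi\colon Z\to Z'$ be the contraction defined by $\sum_{j\in J}L_j$. Then $\dim Z'\geq|J|+1$.
\end{step}
For $j\in J$, the line bundle $L_j$ is the pull-back of a globally generated line bundle on $Z'$. Since $X$ is non-empty, $\dim Z'\geq|J|$. If equality holds, the equations indexed by $J$ define finitely many reduced points in the open orbit of $Z'$. Being connected, $X$ lies in the fiber $Z_0$ over one of them. This fiber is a smooth projective toric variety, with $-K_{Z_0}-\sum_{j\notin J}L_{j|Z_0}=A_{|Z_0}$, and $X$ is cut out in $Z_0$ by the remaining equations. This contradicts the minimality of $k$.

\begin{parg}\label{flag}
Consider the chain
$$Z=X_0\supset X_1\supset\cdots\supset X_k=X,$$
where $X_j$ is cut out in $X_{j-1}$ by a general member of $|L_j|$. Each $X_j$ is smooth, and its anticanonical divisor is the restriction of the ample divisor $A+L_{j+1}+\cdots+L_k$. It is connected, because $H^1(X_{j-1},-L_j)=0$ by Kodaira vanishing. So $X_j$ is Fano.

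Let $\ph_j$ be the morphism defined by $|L_j|$, and set $d_j:=\dim\ph_j(X_{j-1})$. A mixed volume of polytopes is positive if and only if, for every $p$, the sum of any $p$ of its entries has dimension at least $p$ \cite[Th.~5.1.8]{schneider}. Thus \ref{subsystems} gives
$$L_1\cdots L_{j-1}\cdot L_j^2\cdot A^{n+k-j-1}>0,$$
and $d_j\geq2$. Let $E_j$ be the divisor on $X_j$ given by Lemma \ref{newclasses}, and let $\Gamma_j\subsetneq X_j$ be the union of the finitely many fibers of $\ph_{j|X_j}$ that meet $E_j$. Choosing the successive hypersurfaces generally, we have $X\not\subseteq\Gamma_j$ for every $j$.
\end{parg}

\begin{parg}\label{admissible}
Let us call a subvariety $Y\subseteq X$ \emph{admissible} if it is smooth, $-K_Y=A_{|Y}$, and $Y\not\subseteq\Gamma_j$ for every $j$. Thus $Y$ is a Fano variety or a point. The variety $X$ is admissible, and so is a general fiber of a contraction of an admissible subvariety.

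For $Y$ admissible, let $U_j(Y)$ be the image of $\Nu(X_j)\to\Nu(Y)$. Set
\begin{gather*}
r(Y):=\dim U_k(Y),\qquad e_j(Y):=\dim U_j(Y)/U_{j-1}(Y),\\
s(Y):=\#\{j\,|\,e_j(Y)>0\}.
\end{gather*}
If $Y'\subseteq Y$ are both admissible, then $e_j(Y')\leq e_j(Y)$. By Th.~\ref{ambient} we have $\dim U_0(Y)\leq2\dim Y$.

Let $h_j\colon Y\to B_j$ be the contraction defined by $L_{j|Y}$. By Lemma \ref{newclasses}, the space $U_j(Y)$ is contained in the span of $U_{j-1}(Y)$ and of:
\begin{enumerate}[$(i)$]
\item the classes of the components of $E_{j|Y}$, which $h_j$ contracts to points;
\item the space $h_j^*\Nu(B_j)$, if $d_j=3$ and $\dim B_j=2$.
\end{enumerate}
Indeed $\dim B_j\leq d_j-1$, and if $\dim B_j\leq 1$, then $h_j^*\Nu(B_j)$ is spanned by $[L_{j|Y}]\in U_0(Y)$. Notice also that if $B_j$ is a point, then $Y$ is disjoint from $\Gamma_j$, and $e_j(Y)=0$.
\end{parg}

\begin{step}\label{twoclasses}
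Let $Y$ be an admissible Fano subvariety with $\delta_Y\leq3$. If $e_j(Y)\geq3$, then $E_{j|Y}=0$, and $B_j$ is a surface with $\rho_{B_j}\geq4$.
\end{step}
We have $\dim B_j\geq1$ by \ref{admissible}. Let $D\subset Y$ be a component of the pull-back of a general very ample divisor on $B_j$. Let $\mathcal{K}$ be the kernel of $\Nu(Y)\to\Nu(D)$, so that $\dim\mathcal{K}\leq3$.

The divisor $D$ is disjoint from $E_j$, hence $\mathcal{K}$ contains the classes in \ref{admissible}$(i)$. If $B_j$ is a surface, then $h_j(D)$ is an irreducible curve, hence $h_j^*\Nu(B_j)\subseteq\mathcal{K}+\R[L_{j|Y}]$. In all cases
$$U_j(Y)\subseteq U_{j-1}(Y)+\mathcal{K}.$$
Since $e_j(Y)\geq3$, we must have $\mathcal{K}\cap U_{j-1}(Y)=0$. By Lemma \ref{newclasses}$(a)$ this intersection contains the class of the effective divisor $E_{j|Y}$, so $E_{j|Y}=0$. Therefore only the classes in \ref{admissible}$(ii)$ contribute. Hence $B_j$ is a surface and $e_j(Y)\leq\rho_{B_j}-1$.

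\begin{step}\label{product}
Let $Y\cong Y_1\times Y_2$ be admissible, and identify the factors with general fibers of the two projections. Then $r(Y)\leq r(Y_1)+r(Y_2)$ and $s(Y_1)+s(Y_2)\leq s(Y)$.
\end{step}
The first inequality holds because $\Nu(Y)=\Nu(Y_1)\oplus\Nu(Y_2)$. For the second, it suffices to exclude that $e_j(Y_1)$ and $e_j(Y_2)$ are both positive.

If they are, then $L_j$ is non-trivial on both factors. The contraction $h_j$ of $Y$ is the product of the corresponding contractions of $Y_1$ and $Y_2$, so all its fibers have codimension at least $2$. Hence $E_j$ is disjoint from $Y$, and case \ref{admissible}$(ii)$ must occur for both factors. Then $d_j=3$, while $\dim\ph_j(Y)=4$, which is impossible.

\begin{step}\label{induction}
Every admissible $Y$ satisfies $r(Y)\leq\frac52\dim Y+2s(Y)$.
\end{step}
We use induction on $\dim Y$, the case of a point being clear.

Suppose that $\delta_Y\geq4$. By Th.~\ref{defect} we have $Y\cong S\times Y'$ with $S$ a del Pezzo surface. The divisor $-K_S=A_{|S}$ is very ample, so $r(S)\leq\rho_S\leq7$. If $s(S)=0$, then $r(S)=\dim U_0(S)\leq4$. In either case $r(S)\leq5+2s(S)$, and we conclude by \ref{product} and by induction applied to $Y'$.

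Suppose that $\delta_Y\leq3$ and $e_j(Y)\geq3$ for some $j$. By \ref{twoclasses} and Lemma \ref{pencil}, there is a contraction $B_j\to\pr^1$. Let $F$ be a general fiber of the composition $Y\to\pr^1$. Then $E_{j|F}=0$ and $h_j(F)$ is a curve, so $e_j(F)=0$ by \ref{admissible}, and $s(F)\leq s(Y)-1$. Since $F$ is a prime divisor in $Y$, induction gives
$$r(Y)\leq r(F)+\delta_Y\leq\tfrac52(\dim Y-1)+2(s(Y)-1)+3<\tfrac52\dim Y+2s(Y).$$

In the remaining case $e_j(Y)\leq2$ for every $j$, and
$$r(Y)=\dim U_0(Y)+\sum_j e_j(Y)\leq2\dim Y+2s(Y).$$

\begin{parg}
Finally we apply \ref{induction} to $Y=X$. We have $r(X)=\rho_X$, and $s(X)\leq k\leq n$ by \ref{codimension}. Therefore $\rho_X\leq\frac52n+2n=\frac92n$.\qedhere
\end{parg}
\end{proof}

\end{document}
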